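# A short proof of the slice theorem for invariant generalized functions supported on an orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenbud and Gourevitch used Schwartz spaces of Nash stacks to describe, in terms of a slice, the tempered invariant generalized functions supported on a closed orbit. We give a direct proof. One change of variables shows that such a generalized function is a sum of transversal derivatives with Nash coefficients. This gives both temperedness and compatibility with the Bruhat filtration, and the rest is elementary smooth descent. We also prove the infinitesimal form of the theorem under a weaker hypothesis, and correct its application to $\mathrm{GL}_3(\mathbb C)$.

## 1. Introduction

Let a Nash group $G$ act on a Nash manifold $X$, and let $O=Gx$ be a closed orbit. Let $S$ be a *slice* at $x$. This means that $S\ni x$ is a locally closed Nash submanifold, that $\dim O+\dim S=\dim X$, and that
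$$\pi:G\times S\to X,\qquad \pi(g,s)=gs,$$
is a submersion. Let $q:G\times S\to S$ be the projection.

The *groupoid slice* $\mathfrak S$ has objects $S$ and arrows $M=\pi^{-1}(S)$. Its source and target maps are
$$\sigma(g,s)=s,\qquad \tau(g,s)=gs.$$
Both are surjective submersions: $\tau$ is a base change of $\pi$, and inversion exchanges $\sigma$ and $\tau$.

The closed subset $\{x\}$ of $\mathfrak S$ corresponds to the set $Z=O\cap S$ of objects isomorphic to $x$. This set is semialgebraic, and it is discrete by transversality, so it is finite.

We write $C^{-\infty}$ for generalized functions, that is, continuous functionals on compactly supported smooth densities. We write $\mathcal G\subset C^{-\infty}$ for the tempered ones. Subscripts denote supports. By definition,
$$\mathcal G_{\{x\}}(\mathfrak S)=\{\eta\in\mathcal G_Z(S):\sigma^*\eta=\tau^*\eta\}.$$
A generalized function supported on a submanifold has *transversal order at most $m$* if it kills the test densities whose $m$-jets vanish along that submanifold. This defines the Bruhat filtration.

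**Theorem A.** *The relation $\pi^*\xi=q^*\eta$ defines a canonical isomorphism*
$$\mathcal G_O(X)^G\;\cong\;\mathcal G_{\{x\}}(\mathfrak S).$$
*The transversal order of $\xi$ equals the order of $\eta$ at $x$.*

A vector field on $S$ is *strongly tangential* if it has the form $s\mapsto\varphi(s)\cdot s$ for a smooth map $\varphi:S\to\mathfrak g$. Let $V\subset\mathcal G_{\{x\}}(S)$ be the joint kernel of these fields.

**Theorem B.** *Sending $\xi$ to the germ of $\eta$ at $x$ embeds $\mathcal G_O(X)^G$ in $V$, preserving orders. If the stabilizer $G_x$ is connected, this embedding is an isomorphism.*

### Previous work

The isomorphism in Theorem A is the main theorem of Aizenbud and Gourevitch [AG17, Theorem 6.1]. They deduce it from Sakellaridis's theorem that the Schwartz space of a Nash stack does not depend on the presentation [Sa, Theorem 3.3.1].

They prove Theorem B assuming that $\{g:gs\in S\}$ is connected for every $s\in S$ [AG17, Corollary 6.3]. Their proof uses wave front sets, homotopies of sections and time-dependent flows. Since $Z$ is finite, their hypothesis at $s=x$ already implies that $G_x$ is connected.

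Without growth conditions, descent to a slice is classical. It goes back to Harish-Chandra's submersion principle [HC], and it is an instance of Morita invariance; compare [CM, Theorem 3.8] for measures.

The difficulty is temperedness. Instead of stacks, one could use [AG09, Theorem B.4.1], which implies that an invariant generalized function supported on a closed orbit is tempered. Both routes rest on the theory of Schwartz measures under Nash submersions. That theory must show that integration along the fibres preserves Schwartz measures and, for a surjective submersion, is onto. We use none of it.

### What is new

The new step is Proposition 3, which replaces that theory by the chain rule. Expansions in transversal derivatives are a classical tool of Schwartz and Bruhat; see [KV]. Our observation is that invariance forces their coefficients to be Nash. Unlike temperedness, being Nash can be checked near each point, so a local computation suffices.

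The proof of Theorem A occupies §§3–4 and uses only the textbook facts in §2. The weaker hypothesis in Theorem B (§5) and the correction in §6 are by-products.

## 2. Standard facts

For a submersion $p$, the pullback $p^*$ is the transpose of the fibre integration $p_*$ of test densities. In coordinates where $p$ is a projection, $p^*v=v\otimes1$. This gives the following [Hö, §§3.1, 6.1].

**(P1)** Pullback is functorial, and $\operatorname{supp}p^*v=p^{-1}(\operatorname{supp}v)$. In particular, $p^*$ is injective if $p$ is surjective.

**(P2)** A generalized function is locally a pullback by $p$ if and only if it is killed by all vector fields tangent to the fibres of $p$.

We use the Nash inverse function theorem and two further facts from real algebraic geometry. A complex function is called Nash if its real and imaginary parts are Nash.

**(N1)** A Nash submanifold of $\mathbb R^N$ is a finite union of relatively open subsets, each of which is, after permuting coordinates, the graph of a Nash map on an open semialgebraic set [BCR, Corollary 9.3.10].

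**(N2)** A function $c$ on an open semialgebraic subset of $\mathbb R^n$ is Nash if it is Nash near each point.

Indeed, Nash functions are the analytic functions that satisfy a nontrivial polynomial equation $Q(y,c(y))=0$ [BCR, Proposition 8.1.8]. A local equation persists on the whole connected component by analytic continuation, and there are finitely many components.

Finally, we need only the following part of the basic setup of tempered generalized functions [AG08, §§4.1, 5.1].

**(T)** Temperedness can be checked on a finite open semialgebraic cover. On an open semialgebraic set $\Omega\subset\mathbb R^N$, the Schwartz seminorms are $f\mapsto\sup_\Omega|Df|$, where $D$ is a differential operator with Nash coefficients. So a functional on $C_c^\infty(\Omega)$ that is bounded by such a seminorm is tempered.

## 3. Smooth descent

**Lemma 1.** *Let $p:Y\to B$ be a surjective submersion, and let $p_1,p_2:Y\times_BY\to Y$ be the projections. If $u_1,u_2\in C^{-\infty}(Y)$ satisfy $p_1^*u_1=p_2^*u_2$, then $u_1=u_2=p^*v$ for a unique $v\in C^{-\infty}(B)$.*

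*Proof.* Uniqueness holds by (P1), so existence is local on $B$. We may therefore assume that $Y$ contains an open subset $B\times F$ on which $p$ is the projection. Then $Y\times_BY$ contains the open subset $Y\times F$, on which
$$p_1(y,w)=y,\qquad p_2(y,w)=(p(y),w).$$
Fix a test density $\kappa$ on $F$ of mass one. For a test density $\mu$ on $Y$, evaluating the hypothesis on $\mu\otimes\kappa$ gives
$$\langle u_1,\mu\rangle=\langle u_2,p_*\mu\otimes\kappa\rangle .$$
Thus $u_1=p^*v$, where $\langle v,\nu\rangle=\langle u_2,\nu\otimes\kappa\rangle$. Finally, $p_2^*u_2=p_1^*p^*v=p_2^*p^*v$, so $u_2=p^*v$. ∎

Let $Y=G\times S$, and let $U=\pi(Y)$, an invariant open neighbourhood of $O$.

**Proposition 2.** *The relation $\pi^*\xi=q^*\eta$ defines an isomorphism*
$$C^{-\infty}_O(X)^G\cong\{\eta\in C_Z^{-\infty}(S):\sigma^*\eta=\tau^*\eta\}.$$

*Proof.* Let $G$ act on $Y$ by left translation. The invariant elements $u\in C^{-\infty}(Y)$ are exactly the pullbacks $q^*\eta$. Indeed, for each test density $\nu$ on $S$, the functional $\langle u,\,\cdot\otimes\nu\rangle$ is a translation-invariant generalized function on $G$. It is therefore a constant, and this constant defines $\langle\eta,\nu\rangle$.

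Since $\pi:Y\to U$ is equivariant and surjective, for $\xi\in C^{-\infty}(U)$ we obtain
$$\xi\text{ is invariant}\iff\pi^*\xi\in\operatorname{im}q^*. \tag{1}$$

Next, the map
$$G\times M\to Y\times_UY,\qquad (h,(g,s))\mapsto\big((hg,s),(h,gs)\big)$$
is a diffeomorphism, with inverse $((g_1,s_1),(g_2,s_2))\mapsto(g_2,(g_2^{-1}g_1,s_1))$. It identifies $p_1^*q^*\zeta$ with $1\otimes\sigma^*\zeta$, and $p_2^*q^*\eta$ with $1\otimes\tau^*\eta$. By Lemma 1 and its trivial converse, for $\zeta,\eta\in C^{-\infty}(S)$ we have
$$\sigma^*\zeta=\tau^*\eta\iff\zeta=\eta\ \text{ and }\ q^*\eta\in\pi^*C^{-\infty}(U). \tag{2}$$

By (1) and (2), the spaces $C^{-\infty}(U)^G$ and $\{\eta:\sigma^*\eta=\tau^*\eta\}$ are both identified with $\pi^*C^{-\infty}(U)\cap\operatorname{im}q^*$. The support conditions correspond because $\pi^{-1}(O)=q^{-1}(Z)$. Finally, $O$ is closed in $X$, so extension by zero gives $C_O^{-\infty}(U)=C_O^{-\infty}(X)$. ∎

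## 4. Nash coefficients and the proof of Theorem A

Put $n=\dim O$ and $k=\dim S$. An *adapted chart* is an open semialgebraic set $\Omega\subset X$ with Nash coordinates $(y,z)\in\mathbb R^n\times\mathbb R^k$ such that, for some open $B\subset\mathbb R^n$,
$$O\cap\Omega=B\times\{0\},\qquad \Omega\subset B\times\mathbb R^k .$$

Finitely many adapted charts cover $O$. To see this, apply (N1) to the affine pieces of $X$, which reduces us to the case where $X$ is open in $\mathbb R^{n+k}$. By (N1) again, $O$ is a finite union of relatively open graphs $O'=\{(y,\gamma(y)):y\in B\}$. For each of them take
$$\Omega=\big(X\cap(B\times\mathbb R^k)\big)\setminus(O\setminus O'),$$
and replace $z$ by $z-\gamma(y)$.

**Proposition 3.** *Let $\xi$ and $\eta$ correspond as in Proposition 2, and let $m$ be the order of $\eta$ at $x$. In every adapted chart there are Nash functions $c_\beta$ on $B$ such that*
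$$\langle\xi,f\,dy\,dz\rangle=\sum_{|\beta|\le m}\int_B c_\beta(y)\,\partial_z^\beta f(y,0)\,dy,\qquad f\in C_c^\infty(\Omega). \tag{3}$$
*If $\eta$ vanishes near $x$, then $\xi=0$. Otherwise $\xi$ has transversal order exactly $m$.*

*Proof.* The coefficients in a formula of the form (3) are unique, as one sees by taking $f=z^\beta\psi(y)$ near $z=0$. So local formulas of this form glue. By (N2), it suffices to prove (3) near an arbitrary point $gx\in O\cap\Omega$.

Choose Nash coordinates $s\in\mathbb R^k$ on $S$ centred at $x$. Since $\eta$ has finite support, near $x$ we have
$$\langle\eta,\phi\,ds\rangle=\big(P(\partial_s)\phi\big)(0)$$
for a polynomial $P$ of degree $m$.

As $\pi$ is a submersion, the pullbacks of $y,z$ extend to Nash coordinates $(y,w,z)$ on $Y$ near $(g,x)$. Near this point, both $z=0$ and $s=0$ are regular equations for $\pi^{-1}(O)=G\times Z$. Hence $(y,w,s)$ is a second system of Nash coordinates. Write
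$$z=h(y,w,s),\qquad J=|\det\partial_sh|.$$
Then $h$ and $J$ are Nash, $h(y,w,0)=0$, and $J>0$.

For a test function $F$ supported near $(g,x)$, the equality $\pi^*\xi=q^*\eta$ and the chain rule give
$$
\begin{aligned}
\langle\pi^*\xi,F\,dy\,dw\,dz\rangle
&=\int P(\partial_s)\Big[F\big(y,w,h(y,w,s)\big)\,J\Big]_{s=0}\,dy\,dw\\
&=\sum_{|\beta|\le m}\int c_\beta(y,w)\,\partial_z^\beta F(y,w,0)\,dy\,dw .
\end{aligned}
$$
Each $c_\beta$ is a polynomial in the $s$-derivatives of $h$ and $J$ at $s=0$, so it is Nash.

Now take $F=f(y,z)\kappa(w)$ with $\int\kappa=1$. This gives (3) near $gx$, with coefficients $\int c_\beta(y,w)\kappa(w)\,dw$. By uniqueness, these do not depend on $\kappa$. Hence $c_\beta(y,w)$ does not depend on $w$, and (3) holds with Nash coefficients.

If $P=0$, all the coefficients vanish. Otherwise, the degree $m$ part of $\sum c_\beta\partial_z^\beta$ arises from that of $P$ by an invertible linear substitution and multiplication by $J$, so it is nonzero. ∎

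**Proof of Theorem A.** We show that both spaces in Proposition 2 consist of tempered elements. Each $\eta$ is a finite sum of derivatives of delta functions, so it is tempered.

Each $\xi$ vanishes on $X\setminus O$. On an adapted chart, put
$$D=(1+|y|^2)^n\sum_\beta c_\beta(y)\partial_z^\beta .$$
This operator has Nash coefficients, and (3) gives
$$|\langle\xi,f\,dy\,dz\rangle|\le\sup_\Omega|Df|\cdot\int_{\mathbb R^n}\frac{dy}{(1+|y|^2)^n}.$$
The integral is finite, and finitely many adapted charts cover $O$. So $\xi$ is tempered by (T). The assertion about orders is part of Proposition 3. ∎

## 5. Proof of Theorem B

Deleting $Z\setminus\{x\}$ from $S$ does not change $V$, since strongly tangential fields can be multiplied by cutoff functions. We may thus assume $Z=\{x\}$. Then
$$\sigma^{-1}(x)=\tau^{-1}(x)=G_x\times\{x\}.$$
By Theorem A, we must show that $\mathcal G_{\{x\}}(\mathfrak S)\subset V$, with equality if $G_x$ is connected.

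The maps $\mathfrak g\to T_sX/T_sS$ are surjective, so their kernels $A_s$ form a vector bundle $A$ on $S$. The strongly tangential fields are the fields $\alpha_\varphi(s)=\varphi(s)\cdot s$, where $\varphi$ is a section of $A$. At $(g,s)\in M$ we have
$$\ker d\sigma=\{(vg,0):v\in A_{gs}\}.$$
Hence the vector fields $\tilde\varphi(g,s)=(\varphi(gs)g,0)$ on $M$ span $\ker d\sigma$. Moreover, $d\tau$ sends $\tilde\varphi$ to $\alpha_\varphi$, so $\tilde\varphi\,\tau^*\eta=\tau^*(\alpha_\varphi\eta)$. For $\eta$ supported at $x$, (P1) and (P2) now give
$$\eta\in V\iff\tau^*\eta\text{ is locally a pullback by }\sigma .$$
This proves the inclusion.

Conversely, let $\eta\in V$ and suppose that $G_x$ is connected. Near each point $(g,x)\in G_x\times\{x\}$, we have $\tau^*\eta=\sigma^*\zeta_g$ for a unique germ $\zeta_g$ at $x$. This germ is supported at $x$. It is locally constant in $g$, so it equals a fixed $\zeta\in C^{-\infty}_{\{x\}}(S)$.

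Then $\tau^*\eta=\sigma^*\zeta$ on all of $M$, because both sides vanish off $G_x\times\{x\}$. By (2), $\zeta=\eta$. Hence $\eta\in\mathcal G_{\{x\}}(\mathfrak S)$. ∎

## 6. Application to $\mathrm{GL}_3(\mathbb C)$

Let $G=\mathrm{GL}_3(\mathbb C)$ act on $\mathfrak g$ by conjugation. For $x\in\mathfrak g$, put $O=Gx$ and $X=\mathfrak g\setminus(\overline O\setminus O)$. With $F_m$ the Bruhat filtration, define
$$\bar{\mathfrak G}_x(t)=(1-t)\sum_{m\ge0}\dim\big(F_m\mathcal G_O(X)^G\big)\,t^m .$$

**Theorem C.** *We have*
$$\bar{\mathfrak G}_x(t)=\prod_{j=1}^3(1-t^{e_j})^{-2},$$
*where $(e_1,e_2,e_3)$ is $(1,1,1)$, $(1,1,2)$ or $(1,2,3)$ according as the minimal polynomial $m_x$ has degree $3$, $2$ or $1$.*

These series agree with [AG17, Theorem 7.1] except when $m_x$ is the square of a linear polynomial. The series printed there for that case is $(1-t)^{-6}(1+t)^{-4}(t^2-t+2)^2$. It cannot be correct: its constant term is $4$, whereas $\dim F_0\le1$ by Theorem A. In the notation of that paper, Theorem C also gives $\overline{Ddim}=6$ and $\overline{Ddeg}=((4-\deg m_x)!)^{-2}$, with $4$ in place of the printed $3$.

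*Proof.* Centralizers in $G$ are connected, so Theorem B applies. We take $S$ to be a small neighbourhood of $x$ in a complex affine subspace complementary to $T_xO$, with coordinates centred at $x$.

In each case below, $A$ has a complex frame whose vector fields $v_i$ are holomorphic, polynomial and divergence-free. The complexified strongly tangential fields are then generated by the $v_i$ and $\bar v_i$. Let $K$ be the space of functionals on the polynomial ring $\mathbb C[S]$ that vanish in large degrees and on every $v_i\mathbb C[S]$. Using Lebesgue measure and separating holomorphic from antiholomorphic derivatives, we get $V=K\otimes\overline K$ as filtered spaces. So $\bar{\mathfrak G}_x=H^2$, where $H$ is the Hilbert series of $\operatorname{gr}K$.

*Regular $x$.* Use the companion matrices as the slice. The coefficients of the characteristic polynomial are invariant and form coordinates on $S$. Hence all strongly tangential fields vanish, and $H=(1-t)^{-3}$.

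*Semisimple, nonregular $x$.* Take $S\subset\mathfrak g_x$. For $s$ near $x$, the operator $\operatorname{ad}s$ is invertible on $\mathfrak g/\mathfrak g_x$, so $A_s=\mathfrak g_x$. Thus $K=\operatorname{Sym}(\mathfrak g_x)^{\mathfrak g_x}$. This is a polynomial ring, with generators of degrees $1,1,2$ for $\mathfrak g_x=\mathfrak{gl}_1\oplus\mathfrak{gl}_2$ and of degrees $1,2,3$ for $\mathfrak g_x=\mathfrak{gl}_3$.

*The remaining case.* After conjugating and subtracting a scalar, we have $x=E_{12}$. The space $[\mathfrak g,x]$ is spanned by $E_{12},E_{13},E_{32},E_{11}-E_{22}$, so we may use the slice
$$s=lI+\begin{pmatrix}0&1&0\\ b&a&c\\ d&0&0\end{pmatrix}.$$
Put $T=\partial_l-3\partial_a+2a\partial_b$. Matrix multiplication gives:

| $\varphi(s)$ | the field $[\varphi(s),s]$ |
|---|---|
| $I$ and $s$ | $0$ |
| $E_{33}$ | $v_0=d\,\partial_d-c\,\partial_c$ |
| $-E_{13}-2d\,E_{21}$ | $v_1=d\,T+b\,\partial_c$ |
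| $E_{32}-aE_{31}-cE_{21}$ | $v_2=c\,T+b\,\partial_d$ |

At $x$ these five sections form a basis of $A_x=\mathfrak g_x$, so they form a frame near $x$.

The image of $v_0$ is spanned by the monomials with different exponents of $c$ and $d$. We identify its cokernel with $R=\mathbb C[l,a,b,r]$, where $r=cd$ has degree $2$. The fields $v_1$ and $v_2$ change $\deg_d-\deg_c$ by $+1$ and $-1$ respectively. So in $R$, the image of each is the image of the operator
$$Lf=v_1(c\cdot f)=v_2(d\cdot f)=r\,Tf+b\,\partial_r(rf),\qquad f\in R.$$

The lowest homogeneous part of $L$ has degree one and equals
$$L_0f=r(\partial_l-3\partial_a)f+b\,\partial_r(rf).$$
It is injective: if $r^jf_j$ is the term of $f$ with the least power of $r$, then the corresponding term of $L_0f$ is $(j+1)b\,r^jf_j$.

Hence $L:R/R_{\ge m}\to R/R_{\ge m+1}$ is injective. Its cokernel is dual to $F_mK$, so $\dim F_mK=\dim R_m$. Therefore
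$$H=\frac{1-t}{(1-t)^3(1-t^2)}=\frac1{(1-t)^2(1-t^2)},$$
as required. ∎
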